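\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\fa{{\mathfrak a}}\def\fad{\fa^*}\def\fadc{\fa^*_\C}\def\fzd{{\mathfrak z}^*}
\def\cA{{\mathcal A}}\def\cH{{\mathcal H}}\def\cP{{\mathcal P}}\def\cT{{\mathcal T}}
\def\PW{\mathrm{PW}}\def\Ci{C^\infty}\def\sinc{\operatorname{sinc}}\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\ga{\alpha}\def\gb{\beta}\def\gl{\lambda}\def\gL{\Lambda}\def\gs{\sigma}
\def\gS{\Sigma}\def\gD{\Delta}\def\gf{\varphi}\def\ge{\varepsilon}\def\gU{\Upsilon}

\begin{document}
\title{Right inverses for invariant differential operators\\
on Riemannian symmetric spaces}
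\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The invariant differential operators on a Riemannian symmetric space $G/K$ of the noncompact type which have a continuous linear right inverse on $\Ci(G/K)$ are determined. They are those whose symbol has such an inverse on a maximal flat and satisfies an explicit inequality on each root hyperplane.
\end{abstract}

\section*{Introduction}
Let $X=G/K$ be a Riemannian symmetric space of the noncompact type and $D\neq0$ an invariant differential operator on $X$. By a theorem of Helgason \cite{H73}, the equation $Du=g$ has a smooth solution for every smooth $g$. Solvability has since been studied for convolution operators and for systems (see for example \cite{CGK}, \cite{GKW}, \cite{OP}). These results do not decide whether $u$ can be chosen to depend linearly and continuously on $g$. Equivalently, they do not decide whether the solutions of $Du=0$ form a complemented subspace of $\Ci(X)$.

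For operators with constant coefficients on $\R^n$ this question was posed by L.~Schwartz. The answer is affirmative for hyperbolic operators, and Grothendieck showed that it is negative for elliptic ones when $n\geq2$. The problem was solved by Meise, Taylor and Vogt \cite{MTV}. They proved that a right inverse exists if and only if a Phragm\'en--Lindel\"of principle holds on the zero variety of the symbol.

In this paper we shall solve Schwartz's problem for $X$, in arbitrary rank. The operator $D$ corresponds to a Weyl group invariant polynomial $p$, and hence to an operator with constant coefficients on a maximal flat $\fa$. We prove that $D$ has a continuous linear right inverse if and only if two conditions hold. The first is that the operator on $\fa$ has one. The second is that, on real balls of radius at least $1$ centered on a root hyperplane, $p$ is uniformly dominated by its restriction to the hyperplane. In particular the answer does not depend on the root multiplicities. We know of no earlier result on this problem for $X$, apart from what the elliptic and hyperbolic arguments give.

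In rank one the conditions exclude all nonconstant operators, as Grothendieck's theorem suggests. In rank two they say that $p$ is hyperbolic and that no root divides its principal part. On $\mathrm{SL}(n,\R)/\mathrm{SO}(n)$, $n\geq3$, the operator with symbol $\gl_1\cdots\gl_n$ has a right inverse, although there is no invariant direction in which to pose a Cauchy problem. The operator with symbol $\prod_{i<j}(\gl_i-\gl_j)^2$ has none. Both symbols are hyperbolic on $\fa$.

Helgason's theorem rests on the fact that the support of a function is controlled by that of its horocycle transform. For a right inverse one needs a stable version of this, and that fails. On the hyperbolic disc, a smooth cut-off of $z^{-m}$ is exponentially larger on a fixed circle than its transform is on the horocycles which stay well outside the circle. We show that, modulo the corresponding problem for proper Levi subgroups, this is the only kind of instability: it occurs only where the spectral parameter is small compared with the $K$-type. In that region the standard intertwining operator is exponentially small. The second condition on $p$ allows us to spread this smallness over the zero variety, where it outweighs the instability.

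In Section \ref{s:int} we establish the required estimates for intertwining operators, and we construct entire multipliers which cancel their poles. This part does not involve $D$. Multipliers of a related kind were used for a fixed spectral parameter by Gimperlein, Kr\"otz, Kuit and Schlichtkrull \cite{GKKS}. The main result is stated as Thm.\ \ref{t:main} in Section \ref{s:main}, where it is also reduced to an a priori estimate. The sufficiency of the conditions is proved in Sections \ref{s:suff}--\ref{s:ext}, and their necessity in Section \ref{s:nec}.

\section{Estimates for intertwining operators}\label{s:int}
For the sake of an induction we allow a Euclidean factor. Thus $G$ is the product of a connected semisimple Lie group with finite center and a vector group, $G=KAN$ is an Iwasawa decomposition, and $X=G/K$, with origin $o$. The closed ball of radius $r$ about $o$ is denoted by $B_r$.

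Let $\gS$ be the set of indivisible roots of $\fa$, and let $\gS^+$, $\gD$, $W$, $\rho$, $M$ and the $c$-function $\mathbf c$ have their usual meaning. Let $\fzd$ be the orthocomplement of $\gS$ in $\fad$. For $\gl\in\fadc$ we denote by $\gl_s$ its component in the span of $\gS$, and we put
$$x_\gb(\gl)=\langle\gl,\gb\rangle/\langle\gb,\gb\rangle .$$
For $J\subset\gD$ let $\gS_J$ and $W_J$ be the associated subsystem and subgroup, and let $X_J$ be the symmetric space of the associated Levi subgroup. It is again of the type considered, with the same $\fa$, and $X_\emptyset=\fa$.

For a $K$-type $\delta$ let $|\delta|^2-1\geq0$ be the eigenvalue of the Laplacian of $K$ on $\delta$. Let $\cH_m\subset L^2(K/M)$ be the sum of the isotypical components with $|\delta|\leq m$, and put $\cH'_m=\cH_m\ominus\cH_{m/2}$. The dimension of $\cH_m$ grows polynomially. We write $\cH$ for either of these two spaces. Constants $C,c,k,N$ may change from line to line, but they do not depend on $m$ unless this is stated.

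The Poisson and Fourier transforms are
$$\cP_\gl\gf(x)=\int_{K/M}e^{(i\gl+\rho)(A(x,b))}\gf(b)\,db,\qquad
\hat v(\gl)(b)=\int_Xv(x)e^{(-i\gl+\rho)(A(x,b))}\,dx .$$
Thus $\int v\,\cP_{-\gl}\gf=(\hat v(\gl),\gf)$ for the bilinear pairing on $L^2(K/M)$. The following facts can be found in \cite{GASS}, Chapters II and III; for (\ref{e:rk1}) see also \cite{Kos}, \cite{JW}.

The map $\cP_{-\gl}$ is injective if $\Im x_\gb(\gl)>-\frac12$ for all $\gb\in\gS^+$. The normalized intertwining operators are defined by $\cP_{w\gl}\cA(w,\gl)=\cP_\gl$. They commute with $K$, are rational in $\gl$ on each $K$-type, are unitary for $\gl\in\fad$, and satisfy $\cA(w'w,\gl)=\cA(w',w\gl)\cA(w,\gl)$.

Let $\ga\in\gD$ and let $K_\ga$ be the centralizer of $\ker\ga$ in $K$. Then $K_\ga/M$ is a sphere, and each irreducible constituent $\gs$ of $L^2(K_\ga/M)$ consists of spherical harmonics of some degree $d$. Decomposition along the fibers of $K/M\to K/K_\ga$ gives $L^2(K/M)=\bigoplus_\gs L^2_\gs$. On $L^2_\gs$,
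\begin{equation}\label{e:rk1}
\cA(s_\ga,\gl)=\frac{q_\gs(-x_\ga(\gl))}{q_\gs(x_\ga(\gl))},\qquad
q_\gs(x)=\prod_{j=1}^d\Big(1-\frac{ix}{a_j}\Big).
\end{equation}
Here the $a_j$ belong to $\frac12{\mathbb N}$, no value occurs more than twice, and $j/4\leq a_j\leq Cj$.

Only degrees $d\leq Cm$ occur in $\cH_m$. Conversely, for each $d\geq1$ there is a $\gs$ of degree $d$ with $L^2_\gs\cap\cH_{Cd}\neq0$, as one sees by pulling back a harmonic polynomial along $k\mapsto\mathrm{Ad}(k)H$, with $H\in\fa$ regular. We fix $C_0$ large and put
$$n=\lceil C_0m\rceil,\qquad b(x)=\prod_{j=1}^n(x+ij/2)^2 .$$
By (\ref{e:rk1}) and a reduced expression for $w$, the poles of $\cA(w,\gl)$ on $\cH_m$ are cancelled by the product of the $b(x_\gb(\gl))$ with $\gb>0$, $w\gb<0$.

Let $\PW^J_R(\cH)$, or briefly $\PW^J_R$, be the space of entire functions $U:\fadc\to\cH$ which are $O((1+|\gl|)^{-k}e^{R|\Im\gl|})$ for all $k$ and satisfy
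$$U(w\gl)=\cA(w,\gl)U(\gl),\qquad(w\in W_J).$$
We put $|U|_k=\sup_{\gl\in\fad}(1+|\gl|)^k\|U(\gl)\|$. By the Phragm\'en--Lindel\"of theorem,
\begin{equation}\label{e:PL}
\|U(\gl)\|\leq C_k|U|_k(1+|\gl|)^{-k}e^{R|\Im\gl|},
\end{equation}
and one may take $C_0=1$ for $k=0$. Division by a nonzero polynomial preserves these growth conditions as long as the quotient is entire, and it is bounded for the norms $|\cdot|_k$.

By Helgason's Paley--Wiener theorem, $\PW^\gD_R(\cH)$ is the Fourier image of the functions in $\Ci_c(B_R)$ whose $K$-types occur in $\cH$. For fixed $R$ each $C^j$-norm of $v$ is dominated by some $|\hat v|_k$, and conversely. Likewise, if $U\in\PW^J_R$ and $k\in K$, then the restriction of $U(\gl)(k\,\cdot\,)$ to the boundary of $X_J$ is the Fourier transform of a smooth function on $X_J$ supported in the ball of radius $R$.

We shall often use the bound $|\sinc z|\leq e^{|\Im z|}\min(1,|z|^{-1})$ for $\sinc z=z^{-1}\sin z$, and the following bounds for $\gU_n(y)=\prod_{j=1}^n(1+y/j)$, where $y,\gL>0$:
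\begin{equation}\label{e:Ups}
\gU_n(y)\leq e^{Cy\log(2+n/y)},\qquad \gU_n(y)\leq\gU_n(\gL)\max(1,y/\gL)^n .
\end{equation}

\begin{lemma}\label{l:A}
Let $\kappa>0$. There are $C,c>0$ such that the following holds for $C\leq\gL\leq m/C$ and $|\gl_s|\leq\gL$.
\begin{enumerate}
\item[\rm(a)] If $|\Re x_\gb(\gl)|\geq\kappa\gL$ for all $\gb\in\gS$, then $\|\cA(w,\gl)|_{\cH_m}\|\leq (m/\gL)^{C\gL}$ for all $w\in W$.
\item[\rm(b)] If $\Im x_\gb(\gl)\geq\kappa\gL$ for all $\gb\in\gS^+$, then $\|\cA(w_0,\gl)|_{\cH'_m}\|\leq(C\gL/m)^{c\gL}$, where $w_0$ is the longest element of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $|a_j-ix|\geq ca_j$ for $x=x_\gb(\gl)$. Hence each factor (\ref{e:rk1}) is at most $\gU_n(C\gL)$ in absolute value, and (\ref{e:Ups}) applies.

For (b) we use the Knapp--Stein formula (\cite{KS})
$$\mathbf c(w_0\gl)\,\cA(w_0,\gl)\gf(k)=\int_K\gf(kk')\prod_j\psi_j(k')^{s_j}\,dk' .$$
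Here $\psi_j(k)=|\langle\pi_j(k)v_j,v_j^-\rangle|^2$, where $\pi_j$ is a finite dimensional spherical representation whose highest weight $\mu_j$ is proportional to the $j$-th fundamental weight, and $v_j,v_j^-$ are unit vectors of highest and lowest weight. The exponents are given by $2\sum s_j\mu_j=-i\gl_s-\rho$. (The formula results from $\cP_\gl=\cP_{w_0\gl}\cA(w_0,\gl)$ by passage to the boundary.) Thus $|s_j|\leq C\gL$ and $\Re s_j\geq c\gL$. The $\psi_j$ are $K$-finite, with values in $[0,1]$.

Let $l<\min\Re s_j-1$. The result of applying $l$ invariant vector fields from a fixed basis to the kernel has the form $P_l\prod\psi_j^{s_j-l}$, where $P_l$ has $K$-types of size at most $Cl$. By Bernstein's inequality, $\sup|P_{l+1}|\leq C(\gL+l)\sup|P_l|$, so that $\sup|P_l|\leq(C\gL)^l$. For even $l$ it follows that the integral operator has norm at most $(C\gL/m)^l$ on $\cH'_m$. We take $l$ of the order of $\gL$, and note that $\mathbf c(w_0\gl)^{-1}=O(\gL^N)$.
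\end{proof}

\begin{lemma}\label{l:theta}
Let $\ge>0$. There exist $\tau,C$ such that for all large $m$ there is an even entire function $\vartheta$ on $\C$, divisible by $b$, with $|\vartheta(x)|\leq Ce^{\tau|\Im x|}$ and
$$|1-\vartheta(x)|\leq Ce^{-m}e^{\tau|\Im x|},\qquad(|\Re x|\geq\ge m).$$
\end{lemma}

\begin{proof}
Put $\gL=\ge m/4$, $b_1(x)=b(x)b(-x)$ and $s(x)=\sinc(x/\gL)^N$. Here $N=2\nu n$, with a constant $\nu\in{\mathbb N}$ to be chosen. Let $Q$ be the polynomial of degree less than $4n$ for which $1-sQ$ is divisible by $b_1$. It is even, and
$$Q(x)=\frac1{2\pi i}\oint\frac{b_1(\zeta)-b_1(x)}{b_1(\zeta)s(\zeta)(\zeta-x)}\,d\zeta$$
over the boundary of the rectangle $|\Re\zeta|\leq1$, $|\Im\zeta|\leq n$. On this contour $|b_1|\geq(n/C)^{4n}$. Moreover, the product formula for the sine gives $|s|\geq e^{-CN/\gL^2}\geq\frac12$ there, for large $m$. Hence $|Q(x)|\leq C^n(1+|x|/n)^{4n}$, with $C$ independent of $\nu$. For $\nu$ large enough it follows that
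$$|s(x)Q(x)|\leq e^{-m}e^{N|\Im x|/\gL},\qquad(|x|\geq2\gL).$$
Next put
$$L(x)=\int_{-3\gL}^{3\gL}s(2x-2u)\,du\Big/\int_\R s(2u)\,du .$$
The denominator is at least $c\gL/\sqrt N$. On $\R$ we have $0\leq L\leq1$, and $1-L\leq C\sqrt N2^{-N}$ on $[-2\gL,2\gL]$. For $|\Re x|\geq4\gL$ we have $|L(x)|\leq C\sqrt N2^{-N}e^{2N|\Im x|/\gL}$. If $\nu$ is large, then $\vartheta=(1-sQ)(1-L)$ is bounded by $2$ on $\R$. It has exponential type at most $3N/\gL$, which is bounded independently of $m$, and the lemma follows.
\end{proof}

Let $J\subset\gD$. Let $\theta$ be a $W_J$-invariant entire function with $|\theta(\gl)|\leq Ce^{\tau|\Im\gl|}$, which is divisible by $\prod_{\gb\in\gS^+\setminus\gS_J}b(x_\gb)$. For $U\in\PW^J_R$ we define
\begin{equation}\label{e:Pi}
\Pi_\theta U(\gl)=\sum_{w\in W_J\backslash W}\cA(w,\gl)^{-1}\theta(w\gl)U(w\gl).
\end{equation}
The terms do not depend on the representatives. If $w$ is of minimal length, then the positive roots made negative by $w^{-1}$ lie outside $\gS_J$. Hence $\cA(w,\gl)^{-1}\theta(w\gl)=\cA(w^{-1},w\gl)\theta(w\gl)$ is entire on $\cH_m$. It is of exponential type $\tau$, and bounded on $\fad$ by unitarity, so its norm is at most $Ce^{\tau|\Im\gl|}$. By the cocycle relation it follows that
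\begin{equation}\label{e:Pibound}
\Pi_\theta:\PW^J_R\to\PW^\gD_{R+\tau},\qquad|\Pi_\theta U|_k\leq C|U|_k .
\end{equation}
Clearly $\Pi_\theta$ commutes with multiplication by $W$-invariant polynomials.

\begin{prop}\label{p:part}
Let $\gS\neq\emptyset$ and $\ge>0$. There exists $\tau$ such that for all large $m$ there are operators $\Pi_J=\Pi_{\theta_J}$, $J\subsetneq\gD$, satisfying {\rm(\ref{e:Pibound})}, and a $W$-invariant entire function $\eta$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $U=\eta U+\sum_J\Pi_JU$ for all $U\in\PW^\gD_R$.
\item[\rm(b)] $|\eta(\gl)|\leq Ce^{\tau|\Im\gl|}$, and $|\eta(\gl)|\leq Ce^{-m}e^{\tau|\Im\gl|}$ if $|\Re\gl_s|\geq\ge m$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\vartheta$ from Lemma \ref{l:theta}, for a small multiple of $\ge$, and expand
$$1=\sum_{S\subset\gS^+}\ \prod_{\gb\in S}\big(1-\vartheta(x_\gb)\big)\prod_{\gb\in\gS^+\setminus S}\vartheta(x_\gb).$$
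For a subsystem $\gS'$, let $a_{\gS'}$ be the sum of the terms with $\gS\cap\mathrm{span}\,S=\gS'$. As $\vartheta$ is even, $a_{w\gS'}(w\gl)=a_{\gS'}(\gl)$. We put $\eta=a_\gS$. If $|\Re\gl_s|\geq\ge m$, then every spanning set $S$ contains a root with $|\Re x_\gb(\gl)|\geq c\ge m$, and (b) follows.

Every other $\gS'$ which occurs is conjugate to some $\gS_J$, $J\subsetneq\gD$. Hence, for suitable constant multiples $\theta_J$ of $a_{\gS_J}$,
$$1-\eta(\gl)=\sum_J\sum_{w\in W_J\backslash W}\theta_J(w\gl).$$
Each $\theta_J$ has the properties required in (\ref{e:Pi}), and (a) follows.
\end{proof}

Put $\pi=\prod_{\gb\in\gS^+}x_\gb$. The polynomials on $\fad$ form a free module over the invariants, and the pairing $(h,h')\mapsto\pi^{-1}\sum_w\sgn(w)\,w(hh')$ is perfect (\cite{Dem}). Dual bases $h_i,h^i$ satisfy
\begin{equation}\label{e:Dem}
\sum_ih^i(\gl)h_i(w\gl)=\delta_{w,e}\,\pi(\gl).
\end{equation}
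We also fix a radial function $\chi$ in the Euclidean Paley--Wiener space of type $1$, with $\chi(0)=1$.

For fixed $\gl$, bounds of the following kind go back to \cite{GKKS}, and they have been made sharp by Gimperlein and Kr\"otz \cite{GK}. We need polynomial dependence on $\gl$.

\begin{lemma}\label{l:lower}
For each $\ge>0$ there exist $r,C,N$ such that
$$\|\gf\|\leq Ce^{\ge m}(1+|\gl|)^N\sup_{B_r}|\cP_{-\gl}\gf|$$
for all $m$, all $\gf\in\cH_m$, and all $\gl$ with $|\Im\gl|\leq1$ and $|\Im x_\gb(\gl)|\leq\frac14$ for $\gb\in\gS$.
\end{lemma}

\begin{proof}
We may assume that $\pi(\gl)\neq0$. Put $\gL=\ge'n$ and
$$g(\mu)=\chi(\mu-\gl)\sum_ih^i(\gl)h_i(\mu)\prod_{\gb\in\gS^+}\frac{b(x_\gb(\mu))}{b(x_\gb(\gl))}\sinc\Big(\frac{x_\gb(\mu-\gl)}\gL\Big)^{2n}.$$
The quotient is at most $\gU_n(4|x_\gb(\mu-\gl)|)^2$ in absolute value. By (\ref{e:Ups}), the product over $\gS^+$ is therefore at most $C\gU_n(4\gL)^{2|\gS^+|}\leq Ce^{\ge m}$ for real $\mu$, if $\ge'$ is small. The exponential type $r$ of $g$ depends only on $\ge'$. Now put
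$$U(\mu)=\pi(\mu)^{-1}\sum_{w\in W}\sgn(w)\,g(w\mu)\,\cA(w,\mu)^{-1}\bar\gf .$$
The sum is entire. It vanishes on the root hyperplanes, since $\cA(s_\gb,\mu)=1$ if $\mu$ is real and fixed by $s_\gb$. Hence $U\in\PW^\gD_r$, and $|U|_k\leq Ce^{\ge m}(1+|\gl|)^N\|\gf\|$. By (\ref{e:Dem}) we have $U(\gl)=\bar\gf$. Writing $U=\hat v$ we obtain $\|\gf\|^2=\int v\,\cP_{-\gl}\gf$, and the lemma follows.
\end{proof}

\section{Right inverses and fundamental solutions}\label{s:main}
Let $D\neq0$ be an invariant differential operator on $X$. Its symbol is the $W$-invariant polynomial $p$ with $D\cP_\gl=p(\gl)\cP_\gl$. Then $(Dv)^\wedge=p\hat v$, and the transposed operator $D^t$ has the symbol $p(-\gl)$. For $\xi\in\fad$, $t>0$ and $\ga\in\gS$ we put, as in \cite{Hor}, \S11.3,
$$\tilde p(\xi,t)=\max_{\zeta\in\fad,\,|\zeta|\leq t}|p(\xi+\zeta)|,\qquad
\tilde p_\ga(\xi,t)=\max_{\zeta\in\ga^\perp,\,|\zeta|\leq t}|p(\xi+\zeta)|,$$
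where $\ga^\perp\subset\fad$ is the root hyperplane.

\begin{thm}\label{t:main}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $D:\Ci(X)\to\Ci(X)$ has a continuous linear right inverse.
\item[\rm(b)] For each $r$ there exists $R$ such that for every $y\notin B_R$ the equation $Du=\delta_y$ has a distribution solution on $X$ which vanishes on the interior of $B_r$.
\item[\rm(c)] The symbol satisfies both of the conditions:
\begin{enumerate}
\item[\rm(i)] $p(-i\partial):\Ci(\fa)\to\Ci(\fa)$ has a continuous linear right inverse;
\item[\rm(ii)] there exists $C$ such that $\tilde p(\xi,t)\leq C\tilde p_\ga(\xi,t)$ for all $\ga\in\gS$, $\xi\in\ga^\perp$ and $t\geq1$.
\end{enumerate}
\end{enumerate}
\end{thm}

Condition (i) is the Euclidean problem solved in \cite{MTV}. Both $\tilde p$ and $\tilde p_\ga$ are multiplicative in $p$, up to constants which depend only on the degrees. Hence (ii) holds for a product if and only if it holds for each factor.

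\begin{cor}
Let $p$ be nonconstant, with principal part $p_0$.
\begin{enumerate}
\item[\rm(a)] If $\dim\fa=2$, then $D$ has a continuous linear right inverse if and only if $p$ is hyperbolic and no root divides $p_0$.
\item[\rm(b)] Let $\dim\fa\geq2$. If $p_0$ is real, has no elliptic factor, and $\nabla p_0\neq0$ on $\fad\setminus\{0\}$, then $D$ has a continuous linear right inverse.
\end{enumerate}
\end{cor}

\begin{proof}
In two variables (i) means that $p$ is hyperbolic, by \cite{MTV}. Letting $t\to\infty$ in (ii) we see that $p_0|_{\ga^\perp}\neq0$. Conversely, this gives $\tilde p_\ga(\xi,t)\geq c(|\xi|+t)^{\deg p}$, since $\ga^\perp$ is a line.

Under the hypotheses of (b), condition (i) holds by \cite{BMT}. By invariance, the gradients of $p$ and $p_0$ are tangent to $\ga^\perp$ along $\ga^\perp$. With $h=\deg p$ we obtain, for $\xi\in\ga^\perp$ and $t\geq1$,
$$\tilde p_\ga(\xi,t)\geq c\big(|p(\xi)|+t|\nabla p(\xi)|+t^h\big)\geq c'\big(|p(\xi)|+t(|\xi|+t)^{h-1}\big)\geq c''\tilde p(\xi,t).\qedhere$$
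\end{proof}

\begin{rem}
A product of real linear forms satisfies (i). It satisfies (ii) if and only if no factor is proportional to a root. This accounts for the examples in the introduction.
\end{rem}

We shall say that $D$ {\it has property} (E) if for each $r$ there exists $R$ such that for all $T$ and $j$ there are $k$ and $C$ with
\begin{equation}\label{e:E}
\|v\|_{C^j(X\setminus B_R)}\leq C\|Dv\|_{C^k(X\setminus B_r)},\qquad(v\in\Ci_c(B_T)).
\end{equation}
It is essential that $R$ does not depend on $T$. It suffices to verify (\ref{e:E}) for $j=0$, since the derivatives of $v$ by the enveloping algebra may be substituted for $v$. The proof of the next lemma follows the Euclidean argument in \cite{MTV}.

\begin{lemma}\label{l:E}
Each of the statements {\rm(a)} and {\rm(b)} of Thm.\ \ref{t:main} holds for $D^t$ if and only if $D$ has property {\rm(E)}.
\end{lemma}

\begin{proof}
Let $S$ be a right inverse of $D^t$. By continuity, given $r$ there exists $R$ such that $Sg=0$ on $B_r$ for all $g\in\Ci_c(X\setminus B_R)$. For such $g$, and $v\in\Ci_c(B_T)$,
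$$\Big|\int vg\,\Big|=\Big|\int_{B_T\setminus B_r}Dv\cdot Sg\,\Big|\leq C\|Dv\|_{C^0(X\setminus B_r)}\|g\|_{C^l},$$
where $l$ depends on $T$. We apply this to the derivatives of $v$ and use Sobolev's lemma. This gives (\ref{e:E}), with $R+1$ in place of $R$.

Assume (E), and let $g$ be a distribution which vanishes near $B_{R(r)}$. By (\ref{e:E}) and the Hahn--Banach theorem, for each $T$ there is a distribution $u$ with $D^tu=g$ in the interior of $B_T$ and $u=0$ in the interior of $B_r$. Taking $T>R(r+1)$, we can repeat the argument with $g-D^tu$ and $r+1$, and so on. The sum of the resulting distributions is locally finite. This proves (b).

Assume (b). The group $NA$ acts simply transitively on $X$. Let $\Omega\subset NA$ be a compact neighborhood of $e$ with $\Omega o\subset B_1$. Choose a locally finite partition of unity $\chi_i$ with $\chi_i$ supported in $\Omega y_i$, where $y_i\to\infty$. There are distributions $u_i$ with $D^tu_i=\delta_{y_i}$, which vanish on balls $B_{r_i}$ with $r_i\to\infty$ (for large $i$). Write $\chi_ig=\int g_i(s)\,\delta_{sy_i}\,ds$, with $g_i\in\Ci_c(\Omega)$. Then
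$$Sg=\sum_i\int g_i(s)\,(s\cdot u_i)\,ds$$
is a locally finite sum of smooth functions, and $S$ is a continuous right inverse of $D^t$.
\end{proof}

Conditions (i) and (ii) are not affected by $\gl\mapsto-\gl$. By the lemma, applied to $X$ and to $\fa$, it therefore remains to show that $D$ has property (E) if and only if $p(-i\partial)$ has property (E) on $\fa$ and (ii) holds.

Suppose that the operator on $X_J$ with symbol $p$ has property (E). We apply (\ref{e:E}) to the functions on $X_J$ attached to an element of $\PW^J_T$, and split them by a radial cut-off function. This procedure commutes with $K$, and it gives the following statement.
\begin{enumerate}
\item[(E$_J$)] For each $r$ there exists $R\geq r$ such that for all $T\geq R$ and $j$ there are $k,C$ with the following property. If $pV=F+U$, where $V,U\in\PW^J_T(\cH)$ and $F\in\PW^J_r(\cH)$, then $V=V'+V''$ with $V'\in\PW^J_R(\cH)$, $V''\in\PW^J_T(\cH)$ and $|V''|_j\leq Cm^k|U|_k$.
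\end{enumerate}

Finally, let $Z\subset\fadc$ be the zero set of $p$, and let $\nu_0$ be the highest multiplicity of an irreducible factor of $p$. We recall the fundamental principle of Ehrenpreis and Palamodov for a single polynomial (\cite{Ehr}, \cite{Pal}; see also \cite{Hor}, Ch.\ 15).
\begin{enumerate}
\item[(FP)] For each $T$ there exists $T'$, and for each $j$ there exist $k,C$, such that every scalar Paley--Wiener function $F$ of type $T$ can be written as $F=pY+F'$, where $Y,F'$ are Paley--Wiener functions of type $T'$ and
$$|F'|_j\leq C\max_{|\nu|<\nu_0}\ \sup_{\gl\in Z}\,(1+|\gl|)^ke^{-T|\Im\gl|}|\partial^\nu F(\gl)| .$$
\end{enumerate}

\section{Sufficiency of the conditions}\label{s:suff}
The proof depends on two propositions, which will be established in the next two sections. The first provides an exponential gain on $Z$. The second shows that the loss in the exterior problem is exponential at an arbitrarily small rate. We write $B(\xi,t)$ for closed balls in $\fadc$.

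\begin{prop}\label{p:gain}
Assume {\rm(ii)} and $\gS\neq\emptyset$. For each $R_0$ there exist $\ge,c>0$ such that the following holds for all large $m$, all $\xi\in\fzd$ and all $F\in\PW^\gD_T(\cH'_m)$, with $T$ arbitrary. If $\|F(\gl)\|\leq e^{R_0|\Im\gl|}$ on $Z\cap B(\xi,m)$, then $\|F(\gl)\|\leq e^{-cm}$ on $Z\cap B(\xi,\ge m)$.
\end{prop}

\begin{prop}\label{p:ell}
For all $R_1$ and $\ge>0$ there exists $R_2$, and for each $T$ there exist $k,C$, with the following property. For every $m$ and $y\in B_T\setminus B_{R_2}$ there is a linear form $\ell$ on $\bigcup_R\PW^\emptyset_R(\cH)$ such that
\begin{enumerate}
\item[\rm(a)] $\ell(p\hat v)=v(y)$ and $|\ell(\hat v)|\leq C|\hat v|_k$ for $\hat v\in\PW^\gD_T$;
\item[\rm(b)] $\ell(pY)=0$ for $Y\in\PW^\emptyset_{R_1}$;
\item[\rm(c)] $|\ell(U)|\leq Ce^{\ge m}|U|_k$ for $U\in\PW^\emptyset_T$.
\end{enumerate}
\end{prop}

\noindent{\it Proof that {\rm(c)} implies {\rm(a)} and {\rm(b)} in Theorem \ref{t:main}.}
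We first reduce to the case where $p$ has no multiple factors. Up to a constant, $p$ is a product of polynomials $p_i$, each of which is the product of a $W$-orbit of nonproportional irreducible factors. Each $p_i$ transforms by a character of $W$. By (ii) it does not vanish on a root hyperplane, so it is invariant. Conditions (i) and (ii) pass to factors, and right inverses can be composed. Hence we may assume that $\nu_0=1$.

We prove (E) by induction on $|\gD|$, the case $\gD=\emptyset$ being (i). Thus (E$_J$) is available for all $J\subsetneq\gD$. Fix $r$, and let $R_0$ be a value of $R$ which serves for all these $J$.

Let $v\in\Ci_c(B_T)$, and split $Dv$ by a radial cut-off function. Next decompose according to $\cH_{m_0}$ and the spaces $\cH'_m$, $m=2m_0,4m_0,\dots$, where $m_0$ is large. These projections preserve supports in balls, and they decrease faster than any power of $m$ on smooth functions. It therefore suffices to find $R$, independent of $T$, such that
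\begin{equation}\label{e:goal}
|v(y)|\leq Cm^k|U|_k,\qquad(y\in B_T\setminus B_R),
\end{equation}
whenever $V=\hat v\in\PW^\gD_T(\cH)$ and $pV=F+U$, with $F\in\PW^\gD_r$ and $U\in\PW^\gD_T$. We shall call a quantity {\it admissible} if it is bounded as in (\ref{e:goal}), with $C$ and $k$ independent of $m$ and $v$.

For $J\subsetneq\gD$ write $V=V'_J+V''_J$ according to (E$_J$), and put
$$F_0=F-pV'_\emptyset=pV''_\emptyset-U .$$
Then $F_0\in\PW^\emptyset_{R_0}$, all the norms $|F_0|_j$ can be made admissible, and $F=F_0$ on $Z$. If $\cH=\cH_{m_0}$, then Prop.\ \ref{p:ell} gives $v(y)=\ell(F_0)+\ell(U)$ for $y$ outside a fixed ball, and (\ref{e:goal}) follows.

Now let $\cH=\cH'_m$. Take $\ge,c$ from Prop.\ \ref{p:gain}, and $\tau,\eta,\Pi_J$ from Prop.\ \ref{p:part} for $\ge/2$. Then
$$V=\eta V+\sum_J\Pi_JV'_J+\sum_J\Pi_JV''_J .$$
By (\ref{e:Pibound}), the first sum is the transform of a function supported in $B_{R_0+\tau}$, and the second is the transform of a function with admissible supremum. It remains to treat $\eta V$.

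Put $c_1=\min(c,\ge/2,1)$. We claim that for each $j$ there is an admissible $A_j$ with
\begin{equation}\label{e:small}
\|\eta(\gl)F(\gl)\|\leq A_j\,e^{-c_1m}(1+|\gl|)^{-j}e^{(R_0+\tau+1)|\Im\gl|},\qquad(\gl\in Z).
\end{equation}
Indeed, on $Z$ we can estimate $F=F_0$ by (\ref{e:PL}). This gives (\ref{e:small}) if $|\Im\gl|\geq\ge m/2$, and by Prop.\ \ref{p:part}\,(b) also if $|\Re\gl_s|\geq\ge m/2$. Otherwise $\gl\in B(\xi,\ge m)$ for some $\xi\in\fzd$. On $B(\xi,m)$ the weight $(1+|\gl|)^{-j}$ varies by at most a power of $m$, so (\ref{e:small}) follows from Prop.\ \ref{p:gain}.

We apply (FP) to the coordinates of $\eta F$ in an orthonormal basis of $\cH$. This gives $\eta F=pY+F'$, where $e^{c_1m}|F'|_j$ is admissible for any prescribed $j$. Since $\eta F\in\PW^\emptyset_{r+\tau}$, we can apply (E$_\emptyset$) to $Y$. We obtain
$$\eta F=pY'+F_1,\qquad Y'\in\PW^\emptyset_{R_1},$$
where $R_1$ depends only on $r+\tau$, and where $e^{c_1m}|F_1|_j$ is admissible. The exponential type of $F_1$ is bounded independently of $m$ and $j$.

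Finally we use Prop.\ \ref{p:ell} for $R_1$ and $c_1$. At a point $y\in B_T\setminus B_{R_2}$, the function with transform $\eta V$ has the value
$$\ell(\eta F)+\ell(\eta U)=\ell(F_1)+\ell(\eta U).$$
The first term is admissible by part (c) of the proposition, and the second by part (a). None of $R_0,\tau,R_1,R_2$ depends on $T$, so (\ref{e:goal}) is proved.\qed

\section{Estimates on the zero variety}\label{s:gain}
In this section we prove Prop.\ \ref{p:gain}. Condition (ii) enters through the following lemma.

\begin{lemma}\label{l:two}
Assume {\rm(ii)} and $\gS\neq\emptyset$. There exists $\kappa\in(0,1)$ such that, for all $\xi\in\fzd$, $\gL\geq1$, $\gl_0\in Z\cap B(\xi,\kappa\gL)$ and all plurisubharmonic functions $u$ on $\fadc$,
$$u(\gl_0)\leq\tfrac12\sup_{Z\cap B(\xi,\gL)}u+\tfrac12\sup_{Z\cap B'(\xi,\gL)}u .$$
Here $B'(\xi,\gL)$ is the set of $\gl\in B(\xi,\gL)$ with $|\Re x_\gb(\gl)|\geq\kappa\gL$ and $|\Im x_\gb(\gl)|\geq\kappa\gL$ for all $\gb\in\gS$.
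\end{lemma}

\begin{proof}
The point $\xi$ lies on all the root hyperplanes. By (ii), the polynomials $q(\zeta)=p(\xi+\gL\zeta)/\tilde p(\xi,\gL)$ therefore belong to a compact set of polynomials, none of which vanishes identically on a root hyperplane. It suffices to find $\kappa$ such that the assertion holds, with $\xi=0$ and $\gL=1$, for the zero sets of all $q$ near a given member $q_0$ of this set. This is trivial if $q_0(0)\neq0$, which is always the case when $\dim\fa=1$.

Otherwise, choose a complex $2$-plane which meets each complexified root hyperplane in a line on which $q_0\not\equiv0$. A generic plane has this property. Take a basis $e_1,e_2$ of it with $q_0\not\equiv0$ on $\C e_1$. By the theorems of Weierstrass and Puiseux, there is a small bidisc $|z_1|\leq s_1$, $|z_2|\leq s_2$ on which $q_0(z_1e_1+z_2e_2)$ has no zeros with $|z_1|=s_1$. Moreover, its zero set there is a finite union of branches through $0$, each parametrized by a closed disc whose boundary lies over $|z_2|=s_2$.

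On each branch, $x_\gb$ is a holomorphic function which vanishes at the center but not identically. Hence $\Re x_\gb$ and $\Im x_\gb$ have only finitely many zeros on the boundary. It follows that there are $\kappa>0$ and a compact set, comprising more than half of the circle $|z_2|=s_2$, over which all the zeros satisfy $|\Re x_\gb|,|\Im x_\gb|\geq2\kappa$ for all $\gb$.

Let $q$ be close to $q_0$, and let $\gl_0$ be a zero of $q$ close to $0$. For $|z_2|\leq s_2$, let $u^*(z_2)$ be the maximum of $u$ over the zeros of $q$ of the form $\gl_0+z_1e_1+z_2e_2$, $|z_1|<s_1$. Then $u^*$ is subharmonic, and $u(\gl_0)\leq u^*(0)$. By continuity of the roots, the zeros over the compact set satisfy $|\Re x_\gb|,|\Im x_\gb|\geq\kappa$. The mean value inequality gives the result, after $\kappa$ is decreased.
\end{proof}

\noindent{\it Proof of Proposition \ref{p:gain}.}
We apply the lemma twice. First let $\gL=\ge_1m$ and $u(\gl)=\sum_{w\in W}\log\|F(w\gl)\|$. The set $Z\cap B(\xi,\gL)$ is $W$-invariant, and on it each term is at most $R_0\gL$.

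If $\gl\in Z\cap B'(\xi,\gL)$, then some $W$-conjugate $\mu$ of $\gl$ satisfies $\Im x_\gb(\mu)\geq\kappa\gL$ for all $\gb>0$. Since $F(w_0\mu)=\cA(w_0,\mu)F(\mu)$, Lemma \ref{l:A}\,(b) shows that one of the terms is at most $R_0\gL+c\gL\log(C\ge_1)$. Hence
$$u\leq|W|R_0\gL+\tfrac12c\gL\log(C\ge_1)\qquad\text{on }Z\cap B(\xi,\kappa\gL).$$
We fix $\ge_1$ so small that the right side is at most $-|W|\gL$. Then
$$\min_{w\in W}\|F(w\gl)\|\leq e^{-\gL},\qquad(\gl\in Z\cap B(\xi,\kappa\gL)).$$

Next let $\gL'=\ge_2m\leq\kappa\gL$ and $u=\log\|F\|$. By the last inequality and Lemma \ref{l:A}\,(a), we have $u\leq-\gL+C\gL'\log(1/\ge_2)$ on $Z\cap B'(\xi,\gL')$. Hence
$$u\leq m\big(R_0\ge_2+C\ge_2\log(1/\ge_2)-\ge_1/2\big)\qquad\text{on }Z\cap B(\xi,\kappa\gL').$$
For small $\ge_2$ this is at most $-\ge_1m/4$.\qed

\section{Estimation of the exterior problem}\label{s:ext}
We now prove Prop.\ \ref{p:ell}. The method is the contour shift used by Helgason, Gangolli and Rosenberg for the spherical Paley--Wiener theorem (see \cite{GGA}, Ch.\ IV, \S7). It has to be adapted to points near the walls and to varying $K$-types.

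Let $H(y)$ denote the Cartan projection of $y$ to the closed positive chamber. We consider finitely many triples $(\ga,\omega,J)$. Either $\ga\in\gD$, $\omega$ is the corresponding fundamental weight, and $J=\gD\setminus\{\ga\}$. Or else $\ga=\omega$ is plus or minus an element of a fixed basis of $\fzd$, and $J=\gD$. In both cases $\omega$ is dominant and fixed by $W_J$. There is $c>0$ such that for every $y$ one of the triples satisfies
$$\ga(H(y))\geq c|H(y)|,\qquad\omega(H(y))\geq c|H(y)| .$$
We fix $y\in B_T$ and such a triple. For a small fixed $\delta_0>0$ put
$$\cT_t=\{\gl\in\fadc:|\Im\gl-t\omega|\leq\delta_0\},\qquad\cT=\bigcup_{t\geq0}\cT_t .$$

The spherical function has the expansion $\phi_\gl=\sum_w\mathbf c(w\gl)\Phi_{w\gl}$ on the open chamber. On a neighborhood of $\cT$, the functions $\mathbf c(-\gl)^{-1}$ and $\Phi_\gl$ are holomorphic, the first is polynomially bounded, and
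\begin{equation}\label{e:Gan}
|\Phi_\gl(H)|\leq Ce^{-(\Im\gl+\rho)(H)}\prod_{\gb\in\gS^+}\big(1+\gb(H)^{-1}\big)^{N_0}.
\end{equation}
This follows from Gangolli's polynomial estimate for the coefficients of the series \cite{Gan}. That estimate is stated for dominant $\Im\gl$, but its proof uses only the inequality $|\langle\mu,\mu\rangle-2i\langle\mu,\gl\rangle|\geq c|\mu|^2$ for the exponents $\mu$, and this remains valid near $\cT$. Put
$$\psi_\gl=\sum_{w\in W_J}\mathbf c(-w\gl)^{-1}\Phi_{w\gl}.$$
We view it as a bi-$K$-invariant function on the regular set. For $\gl\in\cT_0$,
\begin{equation}\label{e:sum}
\sum_{w\in W}\psi_{w\gl}=\frac{|W_J|}{\mathbf c(\gl)\mathbf c(-\gl)}\,\phi_\gl .
\end{equation}

\begin{lemma}\label{l:psi}
Let $r\geq1$ and $\ga(H(y))>(r+2)|\ga|$. Then $e_\gl(x)=\psi_\gl(x^{-1}y)$ extends to a joint eigenfunction with parameter $-\gl$ near $B_r$, which is holomorphic in $\gl$ near $\cT$. There are $C,N$, depending on $T$ and $r$, such that
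$$\sup_{B_r}|e_\gl|\leq C(1+|\gl|)^Ne^{-t(\omega(H(y))-(r+1)|\omega|)},\qquad(\gl\in\cT_t).$$
\end{lemma}

\begin{proof}
For $x\in B_{r+1}$ we have $|H(x^{-1}y)-H(y)|\leq r+1$, and hence $\ga(H(x^{-1}y))>0$. Denote the right side of the asserted estimate by $M_\gl$. By (\ref{e:Gan}) we have $|e_\gl|\leq M_\gl f$ on $B_{r+1}$, where $f$ is the product in (\ref{e:Gan}) at $H(x^{-1}y)$. The function $f^{1/N_0}$ is integrable.

Let $\mathbf c_J$ be the product of the Gindikin--Karpelevich factors for $\gS_J$. Up to a factor depending only on $\gl$, the function $\psi_\gl$ equals $\sum_{w\in W_J}\mathbf c_J(w\gl)\Phi_{w\gl}$. For generic $\gl$, this sum extends analytically to the set where all roots in $\gS^+\setminus\gS_J$ are positive (see \cite{Pas}). Thus $e_\gl$ is locally bounded for generic $\gl$. It is an eigenfunction of the Laplacian off a set of codimension at least $2$, and hence it extends analytically across this set.

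We now argue as Domar does in \cite{Dom}. Eigenfunctions of the Laplacian with eigenvalue $O(h^{-2})$ satisfy, for every $q>0$, the local estimate
$$|e(x)|^q\leq C_qh^{-\dim X}\int_{d(x,x')\leq h}|e(x')|^q\,dx' .$$
With $q=1/N_0$ and $h=(1+|\gl|)^{-1}$ this gives the asserted bound for generic $\gl$, with a larger $N$. At regular points the bound extends to all $\gl$ by continuity. The singularities are then removable for all $\gl$, and the holomorphic dependence follows from the uniform bound.
\end{proof}

\noindent{\it Proof of Proposition \ref{p:ell}.}
Take $r\geq1$ from Lemma \ref{l:lower} for $\ge/2$. Let $R_2$ be so large that for $y\notin B_{R_2}$ the hypothesis of Lemma \ref{l:psi} holds, together with
\begin{equation}\label{e:far}
\omega(H(y))>(R_1+r+1)|\omega| .
\end{equation}

By the theorem of Kostant and Rallis \cite{KR}, a germ of a joint eigenfunction at $o$ is determined by its derivatives at $o$ along the harmonic polynomials. These form a $K$-module isomorphic to the $K$-finite part of $L^2(K/M)$. For $\gl\in\cT$ the map $\cP_{-\gl}$ is injective. By counting dimensions, it follows that the projection of $e_\gl$ to the $K$-types of $\cH$ equals $\cP_{-\gl}\gamma(\gl)$ on $B_r$, for a unique $\gamma(\gl)\in\cH$.

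The derivatives in question are obtained from $\gamma(\gl)$ by a square matrix which is polynomial in $\gl$. Its determinant has no zeros on the closed semialgebraic set $\cT$, so the inverse matrix is polynomially bounded there. Hence $\gamma$ is holomorphic near $\cT$, and it satisfies the estimate of Lemma \ref{l:psi} with constants $C,N$ which depend on $m$. On $\cT_0$, Lemmas \ref{l:lower} and \ref{l:psi} give the uniform estimate
\begin{equation}\label{e:gamma}
\|\gamma(\gl)\|\leq Ce^{\ge m}(1+|\gl|)^N .
\end{equation}

The proof of the Malgrange--Ehrenpreis theorem in \cite{Hor}, Thm.\ 7.3.10, provides a complex measure $\mu$ on $\cT_0$, with uniformly bounded variation on unit balls, such that
$$\int ph\,d\mu=\int_{\fad}h\,d\gl$$
for all rapidly decreasing holomorphic functions $h$ near $\cT_0$. By averaging we may assume that $\mu$ is $W$-invariant. We define
$$\ell(U)=|W_J|^{-1}\int\big(U(\gl),\gamma(\gl)\big)\,d\mu(\gl).$$
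Then (c) follows from (\ref{e:gamma}) and (\ref{e:PL}). For $Y\in\PW^\emptyset_{R_1}$ we have
$$|W_J|\,\ell(pY)=\int_{\fad}(Y,\gamma)(\gl)\,d\gl=\int_{\fad}(Y,\gamma)(\gl+it\omega)\,d\gl .$$
By (\ref{e:far}) this tends to $0$ as $t\to\infty$, for fixed $m$. This proves (b).

We project (\ref{e:sum}), evaluated at $x^{-1}y$, to the $K$-types of $\cH$. The resulting identity between $\sum_w\cP_{-w\gl}\gamma(w\gl)$ and the projection of $\phi_\gl(x^{-1}y)$ holds on $B_r$, and hence on $X$ by analyticity. Since $(\hat v(\gl),\gamma(\gl))=\int v\,\cP_{-\gl}\gamma(\gl)$ and $\mu$ is $W$-invariant, we obtain
$$\ell(\hat v)=\frac1{|W|}\int\Big(\int_Xv(x)\phi_\gl(x^{-1}y)\,dx\Big)\frac{d\mu(\gl)}{\mathbf c(\gl)\mathbf c(-\gl)} .$$
The inner integral equals $\cP_\gl\hat v(\gl)(y)$, which is at most $C\|\hat v(\gl)\|$ on $\cT_0$. This gives the estimate in (a). With $p\hat v$ in place of $\hat v$, the formula becomes the Fourier inversion formula for $v(y)$.\qed

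\section{Necessity of the conditions}\label{s:nec}
Assume that $D$ has property (E), so that (E$_\gD$) holds. For a scalar Paley--Wiener function $V$ put
$$V_i(\gl)=\pi(\gl)^{-1}\sum_{w\in W}\sgn(w)h_i(w\gl)V(w\gl).$$
The $V_i$ are $W$-invariant, so they are transforms of $K$-invariant functions on $X$. The maps $V\mapsto V_i$ are continuous, preserve the exponential type and commute with $p$. By (\ref{e:Dem}) we have $V=\sum h^iV_i$. By applying (E$_\gD$) to the $V_i$ we obtain property (E) on $\fa$, and hence (i).

It remains to prove (ii). Suppose that it fails for the root $\ga$. By $W$-invariance we may assume that $\ga\in\gD$. We put $J=\{\ga\}$ and $x=x_\ga$.

\begin{lemma}\label{l:seq}
There are sequences of points $\xi\in\ga^\perp$, $\gl_*\in Z$ and of numbers $t\to\infty$, with $\log(1+|\xi|)=O(\log t)$, such that
\begin{enumerate}
\item[\rm(a)] $|x|=o(t)$ uniformly on $Z\cap B(\xi,2t)$;
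\item[\rm(b)] $|\gl_*-\xi|=o(t)$ and $\Im x(\gl_*)\geq0$;
\item[\rm(c)] $|x_\gb(\xi)|\geq t$ for $\gb\in\gS^+\setminus\{\ga\}$, and $|w\xi-\xi|\geq2t$ for $w\notin W_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimum of $\tilde p_\ga(\xi,t)/\tilde p(\xi,t)$ over $\xi\in\ga^\perp$, $|\xi|\leq s$, $1\leq t\leq s$ is a semialgebraic function of $s$ which tends to $0$. Hence it is $O(s^{-a})$ for some $a>0$. If $t$ is multiplied by $s^{a'}$, the quotient increases by a factor of at most $Cs^{a'\deg p}$. Taking $a'$ small, we obtain sequences with $t\to\infty$ and $|\xi|\leq t^{1/a'}$ along which the quotient tends to $0$.

After passing to a subsequence, $p(\xi+t\zeta)/\tilde p(\xi,t)$ converges to a polynomial $x(\zeta)^lq(\zeta)$, with $l\geq1$ and $q|_{\ga^\perp}\neq0$. We may also assume that each $x_\gb(\xi)/t$ has a finite or infinite limit. We replace $\xi$ by $\xi+t\zeta_0$, with $\zeta_0\in\ga^\perp$ generic. Then $q(0)\neq0$, and the limits are nonzero for $\gb\neq\pm\ga$.

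Now (a) and (c) hold if $t$ is replaced by a small constant multiple. For the last part of (c), note that $\xi$ and $w\xi$ are separated by a root hyperplane other than $\ga^\perp$. The point $\gl_*$ exists by Hurwitz's theorem, and it may be replaced by $s_\ga\gl_*$.
\end{proof}

\begin{lemma}\label{l:Bl}
For each $R$ there exists $\gamma>0$ with the following property. Let $F\in\PW^\gD_R$, and let $F_\gs$ be its component in $L^2_\gs$, where $\gs$ has degree $d$. If $d\to\infty$ and $|x(\gl)|+|\Im\gl|=o(d)$, then
$$\|F_\gs(\gl)\|\leq|F|_0\,e^{-\gamma d+o(d)} .$$
\end{lemma}

\begin{proof}
The polynomials $q_\gs(x)$ and $q_\gs(-x)$ are coprime. By (\ref{e:rk1}) it follows that $F_\gs=q_\gs(x)Y$, with $Y$ entire and $s_\ga$-invariant. Since $|q_\gs(z)|\geq q_\gs(i\Im z)\geq1$ for $\Im z\geq0$, we have
$$\|Y(\mu)\|\leq|F|_0\,e^{R|\Im\mu|}\big/q_\gs(i|\Im x(\mu)|).$$
From $a_j\leq Cj$ we obtain $\log q_\gs(iy)\geq cy\log(d/y)$ for $1\leq y\leq d$. The mean value inequality on the circle $\mu=\gl+z\ga$, $|z|=\gamma d$, now gives
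$$\log\|Y(\gl)\|\leq\log|F|_0+\gamma d\big(R|\ga|-c'\log(1/\gamma)\big)+o(d).$$
We choose $\gamma$ so that the bracket is at most $-1$. Finally, $|q_\gs(x(\gl))|\leq\gU_d(4|x(\gl)|)=e^{o(d)}$ by (\ref{e:Ups}).
\end{proof}

We shall construct functions to which (E$_\gD$) applies, and which violate this lemma at $\gl_*$. Take orthonormal coordinates on $\fad$, the first of them along $\ga$. With $N=\lfloor t/(10\dim\fa)\rfloor$ put
$$g(\gl)=\chi\big((\gl-\xi)/t\big)\prod_i\sinc\big((\gl_i-\xi_i)/N\big)^N .$$
This function is $s_\ga$-invariant, and $|g(\gl_*)|=e^{-o(t)}$. With $u=|\gl-\xi|/t$ and a constant $r_0$ depending only on $\dim\fa$, we have
$$|g(\gl)|\leq Ce^{r_0|\Im\gl|}\min\big(1,(10u)^{-1}\big)^N .$$

Let $\vartheta$ be as in Lemma \ref{l:theta} for $\ge=1$, and put $\theta=\prod_{\gb\in\gS^+\setminus\{\ga\}}\vartheta(x_\gb)$. Its exponential type $\tau$ does not depend on $m$. We now choose the constants in order. Put $r=2r_0+\tau$, take $R$ from (E$_\gD$), and take $\gamma$ from Lemma \ref{l:Bl}. Then take $\ge>0$ so small that $\gU_d(4\ge d)\leq e^{\gamma d/4}$ for all $d$. Finally let $d=\lfloor\delta t\rfloor$, with $\delta>0$ to be specified.

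Choose $\gs$ of degree $d$ and a unit vector $\gf\in L^2_\gs\cap\cH_m$, where $m=Cd$. Let $S(x)=\sinc(x/\ge d)^d$, and let $S_d$ be its Taylor polynomial of order $d$ at $0$. By (\ref{e:Ups}),
\begin{equation}\label{e:qS}
|q_\gs S|\leq e^{\gamma d/4}\quad\text{on }\R .
\end{equation}
By Cauchy's estimates on $|x|=d$,
\begin{equation}\label{e:Taylor}
|S-S_d|\leq2e^{d/\ge}(|x|/d)^{d+1},\qquad(|x|\leq d/2).
\end{equation}
Moreover, both $q_\gs(x(\gl))$ and $S_d(x(\gl))$ are bounded by $(C_\ge/\delta)^d(1+u)^d$. We fix $\delta$ so small that $m\leq t/2$, $d\leq N/4$ and $(C_\ge/\delta)^d\leq2^{N/4}$ for large $t$. Then
\begin{equation}\label{e:g}
|g|\max(1,|q_\gs|,|S_d|)\leq Ce^{r_0|\Im\gl|}\cdot
\begin{cases}2^{N/2},&u\leq1,\\ 4^{-N}u^{-N/2},&u\geq1.\end{cases}
\end{equation}

Consider $g(S_d-S)$ on the set of points within distance $1$ of $Z$. Where $u\leq1$, we have $|x|=o(d)$ by Lemma \ref{l:seq}\,(a). Hence $|S_d-S|\leq4^{-N}$ there for large $t$, by (\ref{e:Taylor}). Where $u\geq1$ we use (\ref{e:g}). Since $|\xi|$ is bounded by a power of $t$, it follows from (FP) that, for any given $j$,
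$$g(S_d-S)=pY+F',\qquad|F'|_j\leq t^C4^{-N}.$$
The exponential types of $Y$ and $F'$ are bounded independently of $t$ and $j$. By averaging we may assume that both are $s_\ga$-invariant. We now define
$$V=\Pi_\theta(q_\gs gY\gf),\qquad F=\Pi_\theta(q_\gs g^2S_d\,\gf),\qquad
U=-\Pi_\theta\big(q_\gs g(gS+F')\gf\big).$$
By (\ref{e:rk1}) the three arguments satisfy the relation for $W_J$. Hence $F\in\PW^\gD_r$, and $V,U\in\PW^\gD_T$ for a fixed $T$. We have $pV=F+U$. By (\ref{e:Pibound}), (\ref{e:qS}) and (\ref{e:g}) we have $|U|_k\leq t^Ce^{\gamma d/4}$, for any given $k$.

Write $V=V'+V''$ according to (E$_\gD$), and put $F_0=F-pV'=pV''-U$. Then $F_0\in\PW^\gD_R$, $|F_0|_0\leq t^Ce^{\gamma d/4}$, and $F_0(\gl_*)=F(\gl_*)$. Lemma \ref{l:Bl} therefore gives
\begin{equation}\label{e:contra}
\|F_\gs(\gl_*)\|\leq e^{-3\gamma d/4+o(d)} .
\end{equation}

On the other hand, we can compute $F(\gl_*)$ from (\ref{e:Pi}). The term with $w=e$ is $(\theta q_\gs g^2S_d)(\gl_*)\,\gf$, which lies in $L^2_\gs$. Here $\theta(\gl_*)\to1$ by Lemmas \ref{l:theta} and \ref{l:seq}\,(c), and $|q_\gs|\geq1$ by Lemma \ref{l:seq}\,(b). Also $|S_d|=e^{-o(t)}$ at $\gl_*$, by (\ref{e:Taylor}). Thus this term has norm at least $e^{-o(t)}$. For $w\notin W_J$ we have $|w\gl_*-\xi|\geq t$. By (\ref{e:g}) and the estimate preceding (\ref{e:Pibound}), the remaining terms are at most $4^{-N}e^{o(t)}$.

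Hence $\|F_\gs(\gl_*)\|\geq e^{-o(t)}$, in contradiction with (\ref{e:contra}). This proves (ii), and the proof of Thm.\ \ref{t:main} is complete.\qed

\end{document}
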